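\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ig}{I^{\mathcal G}}

\title{An elementary proof of the KKL bound for geometric influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller, Mossel and Sen proved that every Borel set of Gaussian measure $t$
in $\R^n$ has a coordinate with geometric influence at least
$ct(1-t)\sqrt{\log n}/n$. We give a short proof that needs only calculus
and Fubini's theorem. Hypercontractivity is replaced by the completion of
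a square, and the set is not smoothed, discretized or made monotone. The
same argument gives the Talagrand-type form of the bound, and the optimal
exponent for every Boltzmann measure.
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}[\cite{KMS}]
Fix a probability measure $\nu$ on $\R$. A Borel set $B\subseteq\R$ has
lower Minkowski content
\[
\nu^+(B):=\liminf_{r\downarrow0}\frac{\nu(B+[-r,r])-\nu(B)}{r}.
\]
For a Borel set $A\subseteq\R^n$ and a point $x\in\R^n$, the fiber $A_i^x$
consists of all $y\in\R$ such that changing the $i$th coordinate of $x$ to
$y$ gives a point of $A$. The $i$th \emph{geometric influence} of $A$ is
\[
\ig_i(A):=\E_{x\sim\nu^{\otimes n}}\bigl[\nu^+(A_i^x)\bigr].
\]
\end{Definition}

Keller, Mossel and Sen introduced this quantity as a continuous counterpart
of the influence of a variable on a Boolean function. Their main result
carries the Kahn--Kalai--Linial (KKL) theorem \cite{KKL} over to Gaussian
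space.

\begin{Theorem}[{\cite[Theorem 1.4]{KMS}}]\label{thm:main}
Let $\nu$ be the standard Gaussian measure. There is a universal constant
$c>0$ such that, for all $n\ge1$, every Borel set $A\subseteq\R^n$ with
$\nu^{\otimes n}(A)=t$ satisfies
\[
\max_{1\le i\le n}\ig_i(A)\ge c\,t(1-t)\frac{\sqrt{\log n}}{n}.
\]
\end{Theorem}

They also treat the Boltzmann measures, with densities proportional to
$e^{-|z|^\rho}$, for which $\sqrt{\log n}$ becomes $(\log n)^{1-1/\rho}$,
and they obtain an analog of Talagrand's bound \cite{Tal} on the whole
vector of influences. The earlier proofs that we know take one of two
routes.

\begin{enumerate}
\item \emph{Reduction to the discrete cube.} The proof in \cite{KMS} quotes
Keller's entropy version \cite{Keller} of the theorem of Bourgain et
al.\ \cite{BKKKL}, which rests on monotonization, discretization and a
form of the discrete KKL theorem. It also quotes two isoperimetric
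theorems, one of them for a separate argument when $t(1-t)\le1/n$. Barthe
and Huou \cite{BH} adapt this route to further measures.

\item \emph{Semigroup interpolation.} The simplest earlier proof known to
us is that of Cordero-Erausquin and Ledoux \cite{CEL}. It combines
hypercontractivity of the Ornstein--Uhlenbeck semigroup with three more of
its properties: the spectral gap, commutation with derivatives, and a
gradient bound for bounded functions. The result is an inequality for
smooth functions, from which sets are reached by approximation.
\end{enumerate}

In this paper we prove Theorem \ref{thm:main}, and both of the extensions
above, without quoting any functional, isoperimetric or influence
inequality. We transport $\nu$ to the interval $(0,1)$ and measure a
function $g$ on a fiber by the energy
\begin{equation}\label{eq:Q}
Q(g):=\int_0^1\!\!\int_0^1\frac{(g(u)-g(v))^2}{|u-v|}\,du\,dv .
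\end{equation}
Unlike $\int (g')^2$, this quadratic form gives a jump a finite cost, so it
can be applied to indicators directly. In fact
$Q(1_{(0,p)})=-2p\log p-2(1-p)\log(1-p)$, which is twice the entropy used
in \cite{Keller}. The proof has three steps.

\begin{itemize}
\item \emph{Completing a square.} The identity \eqref{eq:square} gives a
logarithmic Sobolev inequality for $Q$, and the standard chain rule extends
it to $n$ variables. Inequalities of this kind, in sharp form on spheres,
are due to Beckner \cite{Beckner}. Our pointwise argument was suggested by
the elementary proofs of fractional Sobolev inequalities, such as that of
Savin and Valdinoci \cite{SV} and one attributed to Brezis.

\item \emph{Martingale differences.} We apply that inequality to each
martingale difference of the indicator. This idea belongs to Falik and
Samorodnitsky \cite{FS} and to Rossignol \cite{Ros}; Bena\"im and Rossignol
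\cite{BR} extended it to general product spaces. We obtain the
Talagrand-type form by revealing the coordinates in decreasing order of
influence. On the discrete cube, Talagrand's bound is derived from a
logarithmic Sobolev inequality in a different way in \cite{KKKMS}.

\item \emph{Counting boundary points.} Two points that contribute to $Q$
are separated by a boundary point of the fiber. This bounds $Q$ in terms of
the Minkowski content, for every Borel set.
\end{itemize}

What we add to the martingale scheme is thus mainly the use of $Q$, with
the two one-dimensional estimates for it. Section \ref{sec:cube} contains
the first two steps. Section \ref{sec:influences} contains the third, the
proof of Theorem \ref{thm:main}, and the example showing tightness.

\section{A variance bound on the continuous cube}\label{sec:cube}

In this section $(0,1)^n$ carries Lebesgue measure, and all functions are
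real, bounded and Borel. Let $\Delta_j^{u,v}g(x)$ be the value of $g$ at
$x$ with $x_j$ changed to $u$, minus its value at $x$ with $x_j$ changed
to $v$. Put
\[
Q_j(g):=\int_0^1\!\!\int_0^1\frac{\|\Delta_j^{u,v}g\|_2^2}{|u-v|}\,du\,dv,
\qquad
D_j(g):=\int_0^1\!\!\int_0^1\|\Delta_j^{u,v}g\|_1\,du\,dv .
\]
For $n=1$ we write $Q$ and $D$, in agreement with \eqref{eq:Q}. By Fubini's
theorem, $Q_j$ and $D_j$ are the averages of $Q$ and $D$ over the fibers in
direction $j$.

\subsection{A logarithmic Sobolev inequality}

\begin{Lemma}\label{lem:square}
If $w$ is a probability density on $(0,1)^n$ that is bounded away from $0$
and $\infty$, then for every $g$,
\[
\int g^2\log w\le\sum_{j=1}^nQ_j(g).
\]
\end{Lemma}

\begin{proof}
First let $n=1$. For $a,b\in\R$, $0<\ell<1$ and $s>-1$,
\begin{equation}\label{eq:square}
\frac{(a-b)^2}{\ell}+sb^2-\frac{sa^2}{1+s\ell}
=\frac{\bigl(a-(1+s\ell)b\bigr)^2}{\ell(1+s\ell)}\ge0 .
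\end{equation}
Take $a=g(u)$, $b=g(v)$, $\ell=|u-v|$ and $s=w(u)-1$, and integrate over
$u$ and $v$. The first term gives $Q(g)$. The second gives
$\int(w-1)\int g^2=0$. The subtracted term gives at least
$\int g^2\log w$, because
\[
\int_0^1\frac{s\,dv}{1+s|u-v|}
=\log\bigl(1+s+s^2u(1-u)\bigr)\ge\log w(u).
\]

For general $n$, let $w_j:=\int w\,dx_{j+1}\cdots dx_n$, so that $w_0=1$
and $w_n=w$. On each fiber in direction $j$ the ratio $w_j/w_{j-1}$ is a
probability density, so the case $n=1$ gives
$\int g^2\log(w_j/w_{j-1})\le Q_j(g)$. Sum over $j$.
\end{proof}

\begin{Corollary}\label{cor:nash}
For every $g$ and every $K>1$,
\[
\|g\|_2^2\log K\le\sum_{j=1}^nQ_j(g)+K\|g\|_1^2 .
\]
\end{Corollary}

\begin{proof}
We may assume that $m:=\|g\|_1>0$. Take $w=(m+|g|)/(2m)$. Since
$\log y\le y/2$ for $y>0$, we have
$g^2\log(K/w)\le Kg^2/(2w)\le Km|g|$. Integrate this and add the
inequality of Lemma \ref{lem:square}.
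\end{proof}

\subsection{Martingale differences}

When all the $K_i$ are equal, the next proof is the argument of
\cite{BR,FS,Ros}.

\begin{Lemma}\label{lem:variance}
For every $f$ and all $K_1,\dots,K_n>1$,
\[
\Var f\le\sum_{i=1}^n\frac{Q_i(f)+K_iD_i(f)^2}{\log K_i}.
\]
\end{Lemma}

\begin{proof}
Relabel the coordinates so that $K_1\le\dots\le K_n$. Let
$f_i:=\int f\,dx_{i+1}\cdots dx_n$ and $d_i:=f_i-f_{i-1}$. The function
$d_i$ depends only on $x_1,\dots,x_i$ and has integral zero in $x_i$. Hence
the $d_i$ are orthogonal and $\Var f=\sum_i\|d_i\|_2^2$. Also
$\|d_i\|_1\le D_i(f)$, since $d_i(x)$ is the average of
$\Delta_i^{x_i,v}f(x)$ over $v,x_{i+1},\dots,x_n$.

Fix $j,u,v$ and write $\Delta=\Delta_j^{u,v}$. The function $\Delta d_i$
depends only on $x_1,\dots,x_i$. It vanishes if $i<j$, and it has integral
zero in $x_i$ if $i>j$. So $\Delta d_j,\dots,\Delta d_n$ are orthogonal and
their sum is $\Delta f$. Therefore
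\begin{equation}\label{eq:orth}
Q_j(d_i)=0\quad\text{for }i<j,
\qquad\qquad
\sum_{i\ge j}Q_j(d_i)=Q_j(f).
\end{equation}
Apply Corollary \ref{cor:nash} to $d_i$ with $K=K_i$. As $K_j\le K_i$ for
$j\le i$, we get
\[
\|d_i\|_2^2\le\sum_{j\le i}\frac{Q_j(d_i)}{\log K_j}
+\frac{K_iD_i(f)^2}{\log K_i}.
\]
Sum over $i$ and use \eqref{eq:orth}.
\end{proof}

\section{Relation to Minkowski content and lower bounds on influences}
\label{sec:influences}

In this section we estimate the right-hand side of Lemma
\ref{lem:variance} by geometric influences. We need an assumption on $\nu$
that involves half-lines only.

\begin{Definition}
Let $0\le\alpha\le1$ and $0<\kappa\le1$. Suppose that $\nu$ has a
continuous distribution function $\Lambda$, and put
$p(z):=\min\{\Lambda(z),1-\Lambda(z)\}$. We call $\nu$
\emph{$(\alpha,\kappa)$-admissible} if, whenever $p(z)>0$, both
$H=(-\infty,z]$ and $H=[z,\infty)$ satisfy
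\begin{equation}\label{eq:admissible}
\nu^+(H)\ge\kappa\,p(z)\log^\alpha\frac{e}{p(z)} .
\end{equation}
\end{Definition}

For $0<u<1$ let $T(u):=\min\{z:\Lambda(z)\ge u\}$. This map is
nondecreasing, it sends Lebesgue measure to $\nu$, and $\Lambda(T(u))=u$.

\subsection{The energy of a single fiber}

\begin{Lemma}\label{lem:fiber}
Let $\nu$ be $(\alpha,\kappa)$-admissible, let $B\subseteq\R$ be Borel, and
let $g=1_B\circ T$. Then for every $0<\eps\le1$,
\[
D(g)\le\frac2\kappa\,\nu^+(B),
\qquad
Q(g)\le4\eps+\frac2\kappa\,\nu^+(B)\log^{1-\alpha}\frac e\eps .
\]
\end{Lemma}

\begin{proof}
We may assume that $\nu^+(B)<\infty$. The closure $\bar B$ lies in
$B+[-r,r]$ for every $r>0$, so $\nu(\bar B\setminus B)=0$. After a change
on a null set, we thus have $g=1_{\bar B}\circ T$.

The complement of $\bar B$ is a countable union of disjoint open intervals,
which we call gaps. Let $Z$ be the set of their finite endpoints $z$ with
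$p(z)>0$. For each $z\in Z$ choose a gap that ends at $z$. For small $r$,
the points of this gap at distance less than $r$ from $z$ form an interval
of length $r$ inside $(B+[-r,r])\setminus B$. For any finite subset of $Z$,
these intervals are disjoint once $r$ is small. Dividing their measures by
$r$, letting $r\downarrow0$ and using \eqref{eq:admissible}, we obtain
\begin{equation}\label{eq:count}
\sum_{z\in Z}p(z)\log^\alpha\frac e{p(z)}\le\frac{\nu^+(B)}{\kappa}.
\end{equation}

If $u<v$ and $g(u)\ne g(v)$, then exactly one of $T(u),T(v)$ lies in a gap,
and that gap has an endpoint in $[T(u),T(v)]$. Hence
\begin{equation}\label{eq:between}
u\le\Lambda(z)\le v\qquad\text{for some }z\in Z.
\end{equation}
It follows that
$D(g)\le2\sum_{z\in Z}\Lambda(z)(1-\Lambda(z))\le2\sum_{z\in Z}p(z)$, and
\eqref{eq:count} gives the first bound.

For the second, write $Q(g)=2\int_0^1M(\ell)\,d\ell/\ell$, where $M(\ell)$
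is the measure of the set of $u\in(0,1-\ell)$ with $g(u)\ne g(u+\ell)$.
Apply \eqref{eq:between} with $v=u+\ell$. If $p(z)<\eps\ell$, then
$u<\eps\ell$ or $u+\ell>1-\eps\ell$, so all such $z$ together account for
measure at most $2\eps\ell$. Each remaining $z$ confines $u$ to an interval
of length at most $\min\{\ell,p(z)\}$. Thus
\begin{equation}\label{eq:M}
M(\ell)\le2\eps\ell+\sum_{z\in Z:\ p(z)\ge\eps\ell}\min\{\ell,p(z)\}.
\end{equation}
Integrate \eqref{eq:M} against $d\ell/\ell$. The first term gives $2\eps$,
and a point with $p(z)=p$ gives
\[
\int_0^{\min\{1,p/\eps\}}\frac{\min\{\ell,p\}}{\ell}\,d\ell
=p\min\Bigl\{\log\frac ep,\log\frac e\eps\Bigr\}
\le p\,\log^\alpha\frac ep\,\log^{1-\alpha}\frac e\eps .
\]
The second bound now follows from \eqref{eq:count}.
\end{proof}

\subsection{Lower bounds for admissible measures}

Part (1) below is the Talagrand-type bound and part (2) is the KKL-type
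bound. In part (1), a summand is read as $0$ if $\ig_i(A)=0$ and as
$\infty$ if $\ig_i(A)=\infty$.

\begin{Theorem}\label{thm:general}
Let $\nu$ be $(\alpha,\kappa)$-admissible, and let $A\subseteq\R^n$ be a
Borel set with $\nu^{\otimes n}(A)=t$. Then:
\begin{enumerate}
\item $\displaystyle
\sum_{i=1}^n\frac{\ig_i(A)}{\log^\alpha\bigl(e+1/\ig_i(A)\bigr)}
\ge\frac{\kappa^2}{25}\,t(1-t)$;
\medskip
\item $\displaystyle
\max_{1\le i\le n}\ig_i(A)\ge\frac{\kappa^2}{50}\,t(1-t)
\frac{(\log n)^\alpha}{n}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that all the influences are finite. The function
$f(x):=1_A(T(x_1),\dots,T(x_n))$ on $(0,1)^n$ has variance $t(1-t)$. Choose
any numbers $b_i>\ig_i(A)$ and set $K_i:=e+1/b_i$. Apply Lemma
\ref{lem:fiber} with $\eps=e/K_i\le eb_i$ on each fiber in direction $i$,
and average:
\[
D_i(f)\le\frac{2b_i}{\kappa},
\qquad
Q_i(f)\le4eb_i+\frac{2b_i}{\kappa}\log^{1-\alpha}K_i .
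\]
Since also $D_i(f)\le1$, we have $K_iD_i(f)\le e+2/\kappa$. Using
$\kappa\le1\le\log K_i$, we conclude that
\[
Q_i(f)+K_iD_i(f)^2\le\frac{6e+6}{\kappa^2}\,b_i\log^{1-\alpha}K_i .
\]
As $6e+6<25$, Lemma \ref{lem:variance} gives
$t(1-t)\le25\kappa^{-2}\sum_ib_i/\log^\alpha K_i$. Letting
$b_i\downarrow\ig_i(A)$ proves~(1).

If some influence is at least $n^{-1/2}$, then (2) holds because
$\sqrt n\ge\max\{1,\log n\}$. Otherwise
$\log(e+1/\ig_i(A))\ge\frac12\log n$ for all $i$, and (2) follows from (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\nu$ have density $\lambda(z)$ proportional to $e^{-\theta|z|^\rho}$,
where $\theta>0$ and $\rho\ge1$, and put $\alpha=1-1/\rho$. Both half-lines
ending at $z$ have Minkowski content $\lambda(z)$. As $z\to\infty$,
l'H\^opital's rule gives $p(z)\sim\lambda(z)/(\theta\rho z^{\rho-1})$, and
hence $\log(e/p(z))\sim\theta z^\rho$. So the ratio
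\begin{equation}\label{eq:ratio}
\frac{\lambda(z)}{p(z)\log^\alpha(e/p(z))}
\end{equation}
tends to $\rho\,\theta^{1/\rho}$. Being even, continuous and positive, it
lies between two positive constants on all of $\R$. Thus $\nu$ is
$(\alpha,\kappa)$-admissible for some $\kappa=\kappa(\rho,\theta)$. Theorem
\ref{thm:main} is Theorem \ref{thm:general}(2) for $\rho=2$ and
$\theta=1/2$. \qed

\begin{Remark}
With $\theta=1$ we obtain the bound for all Boltzmann measures
\cite[Theorem 3.12]{KMS}. Since $\log(e+1/y)\ge-\log y$, Theorem
\ref{thm:general}(1) also implies the Talagrand-type bounds
\cite[Theorems 1.5(1) and 3.13(1)]{KMS}. The more general measures of
\cite[Section 3.4]{KMS} are admissible as well: apply the isoperimetric
hypothesis made there to half-lines, and use $\log(e/p)\le3\log(1/p)$ for
$p\le1/2$.
\end{Remark}

\subsection{Tightness}

For completeness we recall the example of \cite[Section 4.1]{KMS}. With
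$\nu$ as in the last proof, let $A=(-\infty,z]^n$, where
$\Lambda(z)^n=1/2$. Then $p(z)=1-2^{-1/n}\le1/n$. The ratio
\eqref{eq:ratio} is bounded above and $p\log^\alpha(e/p)$ is increasing on
$(0,1]$, so for every $i$,
\[
\ig_i(A)=\Lambda(z)^{n-1}\lambda(z)
\le C(\rho,\theta)\,\frac{\log^{\alpha}(en)}{n}.
\]
The dependence on $n$ in Theorem \ref{thm:main} and in its Boltzmann
version is therefore optimal.

\end{document}
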